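# A sharp spanning-tree inequality for tropical moments, and the remaining cases of Cinkir's 1/108 conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinkir conjectured that the tau invariant of a metric graph is at least 1/108 of its total length. He proved this for 6-edge-connected graphs, and Wang recently found cubic counterexamples. We prove the conjecture in the two remaining cases, edge connectivity 4 and 5. We also show that the optimal constant over all metric graphs lies between 1/235 and 1/204. The best previous bounds were about 1/484 and 1/123. The main tool is a sharp lower bound for the second moment of the Voronoi cell of a tropical Jacobian, which we derive from the moment identity of de Jong and Shokrieh.

## 1. Introduction

Let $\Gamma$ be a connected metric graph with total length $\ell(\Gamma)>0$ and effective resistance $r$. Its tau invariant is
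$$\tau(\Gamma)=\frac14\int_\Gamma\Big(\frac{d}{dx}\,r(x,q)\Big)^2dx ,$$
which does not depend on $q\in\Gamma$. Put $c_\tau=\inf_\Gamma \tau(\Gamma)/\ell(\Gamma)$. We call $\Gamma$ *$k$-edge-connected* if it has a model, with loops and multiple edges allowed, in which every edge cut has at least $k$ edges.

### Previous results

Baker and Rumely [BR, Conjecture 14.5] conjectured that $c_\tau>0$. Cinkir [C2] conjectured that $\tau(\Gamma)\ge \ell(\Gamma)/108$, and in [C3] he constructed families approaching this ratio. He proved the conjecture for 6-edge-connected graphs, and obtained the constant $1/300$ for 5-edge-connected graphs [C2, Theorem 6.10].

Wang [W] proved the Baker–Rumely conjecture and disproved Cinkir's conjecture with cubic graphs. Wang's bounds are
$$0.002065\ldots\le c_\tau\le \frac{59}{7260}=0.008126\ldots .$$
This leaves open both the value of $c_\tau$ and Cinkir's inequality for edge connectivity 4 and 5.

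### New results

**Theorem 1.** *If $\Gamma$ is $k$-edge-connected and $k\ge3$, then*
$$\frac{\tau(\Gamma)}{\ell(\Gamma)}\ \ge\ t_k:=\frac13\sin^2\Big(\frac13\arcsin\frac{k-2}{k}\Big).$$
*The bound $t_3$ holds for every metric graph. Numerically,*
$$t_3>\tfrac1{235},\qquad t_4>\tfrac1{100},\qquad t_5>\tfrac1{67},\qquad t_6>\tfrac1{52}.$$

**Theorem 2.** *There are simple, planar, cubic, 3-edge-connected metric graphs $\Gamma_n$ with*
$$\lim_{n\to\infty}\frac{\tau(\Gamma_n)}{\ell(\Gamma_n)}=0.004886\ldots<\frac1{204}.$$

**Corollary.** *The inequality $\tau\ge\ell/108$ holds for all $k$-edge-connected metric graphs if and only if $k\ge4$. Moreover,*
$$\frac1{235}<c_\tau<\frac1{204}.$$

The first statement settles the connectivity question. We do not determine $c_\tau$ exactly, but the ratio between its upper and lower bounds falls from more than 3.9 to less than 1.16.

Theorem 1 rests on the following inequality. Let $I(\Gamma)$ be the *tropical moment* of $\Gamma$, that is, the mean squared norm on the Voronoi cell of the lattice $H_1(\Gamma,\mathbb Z)$. For an edge $e$ that is not a bridge, let $R_e$ be the resistance between its endpoints in $\Gamma-e$.

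**Theorem 3.** *For every model of $\Gamma$ and every spanning tree $T$ of that model,*
$$\sum_{e\notin T}(\ell_e+R_e)\le 12\,I(\Gamma).$$
*The constant 12 is optimal, since equality holds for bouquets of circles.*

Wang proved this inequality with $2\pi\mathrm e=17.07\ldots$ in place of 12, by an entropy-type argument that applies to all lattices. That constant is too large to yield $1/108$ for $k=4$ or $k=5$.

### Method and credit

De Jong and Shokrieh [dJS] computed $I(\Gamma)$ by cutting the Voronoi cell along its edge directions into pieces that can be integrated exactly. They obtained $I=\ell/8-\tau/2$. We cut the cell along one edge direction at a time, which gives a deletion identity for $I$. Through [dJS], this identity is a form of Cinkir's edge-deletion formula for $\tau$ [C1]. We apply it to an extremal counterexample to Theorem 3 and deduce $I>\ell/8$, contradicting [dJS].

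The passage from Theorem 3 to Theorem 1 follows Wang's scheme. Wang's counterexamples replace each vertex of a cubic graph by a triangle once. For Theorem 2 we iterate this operation, as in the Sierpiński graphs, with scales chosen so that every generation adds the same length.

Apart from classical facts about graphs and networks, the proofs use only the three formulas of [dJS] stated in Section 2.

## 2. Preliminaries

Let $G=(V,E)$ be a finite connected graph, with loops and multiple edges allowed, and orient its edges arbitrarily. Let $H\subset\mathbb R^E$ be the space of circulations. Put $\Lambda=H\cap\mathbb Z^E$ and $g=\dim H$.

We allow edges of length zero. For $\ell\in[0,\infty)^E$, write $|\ell|=\sum_e\ell_e$ and $Q(z)=\sum_e\ell_ez_e^2$. Define
$$J=J(G,\ell)=12\int_{H/\Lambda}\ \inf_{\lambda\in\Lambda}Q(x-\lambda)\,dx,\qquad h_e=\inf\{Q(z):z\in H,\ z_e=1\}.$$
Here $H/\Lambda$ has volume one, and $h_e$ is defined when $e$ is not a bridge. Neither quantity depends on the lengths of bridges.

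Suppose that all lengths are positive, so that $(G,\ell)$ is a model of a metric graph $\Gamma$. Then $J=12I(\Gamma)$, and $h_e=\ell_e+R_e$ by Thomson's principle. The Foster coefficient of $e=uv$ is $F_e=1-r(u,v)/\ell_e$. It equals $\ell_e/h_e$, or $0$ if $e$ is a bridge.

We use the following results [dJS, Theorem B, Theorem 10.2, Proposition 5.3]. For a vertex $q$, and a vertex $o\neq q$ carrying no loop,
$$J=\tfrac32|\ell|-6\tau(\Gamma),\tag{1}$$
$$12\,\tau(\Gamma)=\sum_e\ell_eF_e^2+3\sum_{e=uv}\frac{(r(u,q)-r(v,q))^2}{\ell_e},\tag{2}$$
$$\sum_{e=ox}\frac{r(x,q)-r(o,q)}{\ell_e}=\sum_{e=ox}(1-F_e)-2.\tag{3}$$
The models in [dJS] have no loops. A loop $e$ contributes $\ell_e/12$ to $\tau$ and $\ell_e$ to $J$, so the formulas remain valid with loops.

**Lemma 4.** *The functions $J$ and $h_e$ are continuous and homogeneous of degree one on $[0,\infty)^E$. Moreover,*
$$\sum_{e\text{ not a bridge}}\ell_e\ \le\ J\ \le\ \tfrac32|\ell|.\tag{4}$$

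*Proof.* Both functions are homogeneous and nondecreasing in each coordinate. If $\ell^{(n)}\to\ell$ and $\varepsilon>0$, then eventually $\ell^{(n)}\ge(1-\varepsilon)\ell$. This gives lower semicontinuity. An infimum of linear functions is upper semicontinuous, and this property passes to $J$ by Fatou's lemma because the integrands are uniformly bounded.

The upper bound in (4) follows from (1), $\tau\ge0$ and continuity. For the lower bound, note that $Q(x-\lambda)\ge\sum_e\ell_e\operatorname{dist}(x_e,\mathbb Z)^2$, and that $x_e$ is uniform modulo 1 when $e$ is not a bridge. ∎

Now suppose only that $Q$ is positive definite on $H$, and use it as the inner product. Define $v_e\in H$ by $\langle v_e,z\rangle=z_e$ for all $z\in H$. Then $h_e=|v_e|^{-2}$. Since $\sum_f\ell_f\langle v_f,z\rangle^2=|z|^2$, every symmetric operator $M$ on $H$ satisfies
$$\operatorname{tr}M=\sum_f\ell_f\langle v_f,Mv_f\rangle.\tag{5}$$

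Let $f$ be a non-bridge with $\ell_f>0$, and write $\partial_f=\partial/\partial\ell_f$. For a non-bridge $e$, let $c_{ef}$ be the squared cosine of the angle between $v_e$ and $v_f$. Differentiating the inverse of $Q$ gives $\partial_f|v_e|^2=-\langle v_e,v_f\rangle^2$. Also, the space of circulations of $G-f$ is $v_f^\perp$. Therefore
$$h_f\,\partial_fh_e=h_ec_{ef},\qquad h_e(G-f)=\frac{h_e}{1-c_{ef}}\quad\text{if }c_{ef}<1.\tag{6}$$

Let $\operatorname{Vor}$ be the Voronoi cell of $\Lambda$ at the origin. For almost every $x$, the nearest lattice point is unique and does not change when $\ell_f$ is slightly perturbed. Dominated convergence gives
$$\partial_fJ=12\int_{\operatorname{Vor}}z_f^2\,dz.\tag{7}$$

## 3. The deletion identity

**Proposition 5.** *Suppose that $Q$ is positive definite on $H$, and let $f$ be a non-bridge with $\ell_f>0$. Then*
$$J(G)+h_f\,\partial_fJ(G)=J(G-f)+2h_f .$$

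*Proof.* Put $h=h_f$, $H'=v_f^\perp$, $\Lambda'=\Lambda\cap H'$ and $w=hv_f$. Then $w_f=1$ and $|w|^2=h$.

Choose an oriented cycle through $f$ and write it as $w+b$ with $b\in H'$. The lattice $\Lambda$ is the union of the layers $\Lambda'+m(w+b)$ for $m\in\mathbb Z$. For $y\in H'$, put $\varphi(y)=\operatorname{dist}(y,\Lambda')^2$. The squared distance from $x=y+tw$ to layer $m$ is
$$d_m=\varphi(y-mb)+h(t-m)^2 .$$

We claim that $(d_m)$ is a convex sequence. Let $\lambda^\pm$ be nearest points to $x$ in layers $m\pm1$, and put $\delta=\lambda^+-\lambda^-$. This is an integer circulation with $\delta_f=2$. By flow decomposition, there is an oriented cycle $\gamma$ with $\gamma_f=1$ and $\gamma_e\in\{0,\operatorname{sign}\delta_e\}$ for every $e$. Hence $\langle\gamma,\delta-\gamma\rangle\ge0$. Both $\lambda^-+\gamma$ and $\lambda^+-\gamma$ lie in layer $m$, so
$$2d_m\le|x-\lambda^--\gamma|^2+|x-\lambda^++\gamma|^2=d_{m-1}+d_{m+1}-2\langle\gamma,\delta-\gamma\rangle .$$
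This proves the claim.

It follows that $y+tw\in\operatorname{Vor}$ exactly when $y$ lies in the Voronoi cell of $\Lambda'$ and $d_0\le d_{\pm1}$. The last condition says that
$$-t_-(y)\le t\le t_+(y),\qquad t_\pm(y)=\frac12+\frac{\varphi(y\mp b)-\varphi(y)}{2h}.$$
Convexity also gives $t_++t_-\ge0$. On $\operatorname{Vor}$ we have $|z|^2+hz_f^2=\varphi(y)+2ht^2$. By (7),
$$\frac{J+h\,\partial_fJ}{12}=\int_{H'/\Lambda'}\ \sum_\pm\Big(\varphi\,t_\pm+\frac{2h}3t_\pm^3\Big)\,dy .$$

In the term with the minus sign, replace $y$ by $y-b$. Write $\varphi_0=\varphi(y)$, $\varphi_1=\varphi(y-b)$ and $u=(\varphi_1-\varphi_0)/(2h)$. The integrand becomes
$$\varphi_0\big(\tfrac12+u\big)+\varphi_1\big(\tfrac12-u\big)+\frac{2h}3\big(\tfrac14+3u^2\big)=\frac{\varphi_0+\varphi_1}2+\frac h6 .$$
Its integral is $J(G-f)/12+h/6$. ∎

## 4. Proof of Theorem 3

We first prove an elementary lemma. Its threshold $3/2$ is exactly the constant in (4).

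**Lemma 6.** *Let $0<x\le y$, let $a,b\in[0,1)$, and let $\max(b,\,1-1/x)\le\mu\le1$. Suppose that*
$$x(1+a)>2+\frac{yb^2}{1-b},\qquad y(1+b)>2+\frac{xa^2}{1-a}.\tag{8}$$
*Then $(1-\mu)x+\mu y>3/2$.*

*Proof.* Suppose that $x+\mu(y-x)\le3/2$. Then $x\le3/2$. The first inequality in (8) gives $x>1$ and $a>2/x-1>0$. Since $a^2/(1-a)$ is increasing in $a$, the second inequality gives
$$y(1+b)>2+\frac{(2-x)^2}{2(x-1)}=\frac{x^2}{2(x-1)}.\tag{9}$$

*Case $b\ge1/2$.* Here $b^2/(1-b)\ge b$, so $xa>2-x+yb>xb$. Thus $a>1/2$, and $a^2/(1-a)\ge a$ as well. Adding the two inequalities in (8) now gives $x+y>4$. But $\mu\ge1/2$ implies $(x+y)/2\le3/2$, a contradiction.

*Case $b<1/2$.* Put $m=\max(b,1-1/x)$. Then $0<1-1/x\le m\le1/2$ and $m\le\mu$. Hence $y\le x+(3/2-x)/m$, and
$$y(1+b)\le y(1+m)\le\frac32+xm+\frac{3/2-x}{m}.$$
The right side is convex in $m$. Its values at $m=1-1/x$ and $m=1/2$ are, respectively,
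$$\frac{x^2-(x-1)^2}{2(x-1)}\qquad\text{and}\qquad\frac{x^2-(2x-3)^2}{2(x-1)}.$$
Both are at most $x^2/(2(x-1))$, which contradicts (9). ∎

Let $B=E\setminus T$ and $S=\sum_{e\in B}h_e$. We prove that $S\le J$ for all $\ell\in[0,\infty)^E$, by induction on $g$. The case $g=0$ is trivial. Let $g\ge1$, and suppose that the inequality fails for $(G,T)$.

**Step 1: an extremal counterexample.** Consider the compact set of vectors $\ell\ge0$ that vanish on bridges and satisfy $|\ell|=1$. By Lemma 4, the ratio $S/J$ is continuous on this set. Let $C>1$ be its maximum, and fix a maximizer $\ell$. Then $S-CJ\le0$ on the whole orthant, with equality at $\ell$.

We claim that $Q$ is positive definite on $H$. Otherwise some cycle $\gamma$ has length zero, and it contains an edge $e\in B$. Then $h_e=0$. Also $\Lambda=\Lambda(G-e)\oplus\mathbb Z\gamma$, and $Q$ is invariant under translation by $\mathbb R\gamma$, so $J(G)=J(G-e)$. Deleting $e$ cannot decrease $h_{e'}$ for any other $e'\in B$. By induction $S\le J(G-e)=J(G)$, a contradiction.

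Thus $S$ and $J$ are differentiable in every positive coordinate of $\ell$, and maximality gives
$$\partial_fS=C\,\partial_fJ\qquad\text{whenever }\ell_f>0.\tag{10}$$

**Step 2: deleting an edge.** Fix $f$ with $\ell_f>0$, and abbreviate $c_e=c_{ef}$. Proposition 5, together with (6), (10) and $CJ=S$, gives
$$C\,J(G-f)=\sum_{e\in B}h_e(1+c_e)-2Ch_f.\tag{11}$$

The vectors $v_e$ for $e\in B$ form a basis of $H$, and
$$v_f=\sum_{e\in A}\pm v_e$$
for a nonempty set $A\subset B$. If $f\in B$, then $A=\{f\}$. If $f\in T$, then $A$ consists of the other edges of the fundamental cut of $f$. In both cases, for each $j\in A$, the set $B\setminus\{j\}$ is the complement of a spanning tree of $G-f$. By induction and (6),
$$J(G-f)\ge\sum_{e\in B\setminus\{j\}}\frac{h_e}{1-c_e}.$$
We combine this with (11), using $C>1$ and $\frac1{1-c}-(1+c)=\frac{c^2}{1-c}$. The result is
$$h_j(1+c_j)\ \ge\ 2Ch_f+\sum_{e\in B\setminus\{j\}}\frac{h_ec_e^2}{1-c_e}\qquad(j\in A).\tag{12}$$

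If $A=\{j\}$, then $h_j=h_f$ and $c_j=1$, so (12) contradicts $C>1$. Hence $|A|\ge2$, and so $c_e<1$ for every $e\in B$. Moreover $g\ge2$, so $J(G-f)>0$ and $CJ(G-f)>J(G-f)$. Therefore (12) is strict.

**Step 3: a trace estimate.** Label $B$ as $\{1,\dots,g\}$ so that $h_1\ge\dots\ge h_g$. Apply Gram–Schmidt to $v_1,\dots,v_g$ to obtain an orthonormal basis $u_1,\dots,u_g$. Define $M$ by $Mu_i=h_iu_i$. This operator does not depend on $f$, and $\operatorname{tr}M=S$.

Fix $f$ as in Step 2, and let $i<j$ be the two largest elements of $A$. Put $U=\operatorname{span}(u_1,\dots,u_i)$. Let $\mu$ be the squared length of the projection of $v_f/|v_f|$ onto $U$. We have three estimates.

* Since $v_i\in U$, we have $\mu\ge c_i$.
* Since $v_f\in\pm v_j+U$, we have $(1-\mu)/h_f=\operatorname{dist}(v_f,U)^2\le1/h_j$.
* Since $v_f\in\operatorname{span}(u_1,\dots,u_j)$, we have $\langle v_f,Mv_f\rangle\ge\big((1-\mu)h_j+\mu h_i\big)/h_f$.

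Set
$$x=\frac{h_j}{Ch_f},\qquad y=\frac{h_i}{Ch_f},\qquad a=c_j,\qquad b=c_i .$$
Then $x\le y$, $\mu\ge b$, and $1-\mu\le1/(Cx)\le1/x$. The strict inequalities (12) for $j$ and for $i$ imply (8). By Lemma 6,
$$\langle v_f,Mv_f\rangle>\tfrac32C\qquad\text{whenever }\ell_f>0 .$$
Finally, (5) and (4) give
$$S=\operatorname{tr}M=\sum_f\ell_f\langle v_f,Mv_f\rangle>\tfrac32C|\ell|\ge CJ=S .$$
This contradiction completes the induction.

For a bouquet of circles, the Voronoi cell is a box and $S=J=|\ell|$. ∎

## 5. Proof of Theorem 1

Let $(G,\ell)$ be a $k$-edge-connected model of $\Gamma$. Put $p=1-2/k$ and $t=\tau(\Gamma)/|\ell|$.

Let $T$ be a minimum spanning tree for the weights $h_e$. For $s>0$, let $E_s=\{e:h_e>s\}$, and let $n_s$ be the number of components of $G-E_s$. Kruskal's algorithm shows that $|T\cap E_s|=n_s-1$. If $n_s\ge2$, then at least $k$ edges of $E_s$ leave each component, so $kn_s\le2|E_s|$. In all cases, therefore, $|E_s\setminus T|\ge p|E_s|$.

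Integrating over $s$, and applying Theorem 3 and (1), we obtain
$$p\sum_{e\in E}h_e\le\sum_{e\notin T}h_e\le J=\tfrac32|\ell|(1-4t).$$
In particular $t<1/4$. By (2) and Hölder's inequality,
$$12\,t\,|\ell|\ge\sum_e\frac{\ell_e^3}{h_e^2}\ge\frac{|\ell|^3}{\big(\sum_eh_e\big)^2}.$$
Together, these estimates give
$$27\,t\,(1-4t)^2\ge p^2.\tag{13}$$

Write $3t=\sin^2\theta$ with $0\le\theta<\pi/3$. Then (13) says that $\sin3\theta\ge p$. Hence $3\theta\ge\arcsin p$, which means $t\ge t_k$.

The left side of (13) is increasing on $[0,1/12]$, so the numerical bounds follow by substitution. For $k=3$ the required check is $243\cdot231^2<235^3$. For $k=4$ it is $108\cdot96^2<100^3$.

It remains to prove the bound $t_3$ for an arbitrary graph. We use the reduction in [W]. By (1), the claim is that $J\le(\frac32-6t_3)|\ell|$.

Contracting a bridge preserves $J$ and decreases $|\ell|$, so we may assume that there are no bridges. If $\{e,f\}$ is an edge cut, then $z_e=\pm z_f$ on $H$. Contracting $f$ and adding its length to $e$ therefore preserves both $|\ell|$ and the Euclidean lattice $\Lambda$. Repeating this operation ends with a point, for which the claim is trivial, or with a 3-edge-connected graph. ∎

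## 6. Proof of Theorem 2

### 6.1. Replacing a vertex by a triangle

In this section $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

Let $o$ be a trivalent vertex of a simple model of $\Gamma$. Orient its three edges away from $o$. Their vectors satisfy $v_1+v_2+v_3=0$. Put
$$\kappa_i=-\langle v_j,v_k\rangle,\qquad \Delta=\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1 .$$
Then $|v_i|^2=\kappa_j+\kappa_k$, and $\Delta$ is the Gram determinant of any two of the $v_i$.

Choose $L>0$ and $a_1,a_2,a_3>0$ with $a_1+a_2+a_3=1$. Assume that $y_i=La_ja_k$ is less than the length of the $i$th edge, and let $p_i$ be the point of that edge at distance $y_i$ from $o$. Remove the three legs $op_i$, and join $p_j$ to $p_k$ by an edge of length $La_i$. Call the resulting graph $\widetilde\Gamma$.

This is the classical star–triangle transformation. It preserves resistances between the remaining points. With $\sigma=a_1a_2+a_2a_3+a_3a_1$, it increases the total length by $L(1-\sigma)$.

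**Lemma 7.** *The inner products between vectors of old edges are unchanged. At the new vertex $p_i$, give the old edge index 1. Then the parameters at $p_i$ satisfy*
$$\begin{aligned}
\kappa_1'&=L^{-1}+a_i^2\kappa_i-a_j(1-a_j)\kappa_j-a_k(1-a_k)\kappa_k,\\
\kappa_2'+\kappa_3'&=\kappa_j+\kappa_k,\\
\Delta'&=L^{-1}(\kappa_j+\kappa_k)+a_i^2\Delta .
\end{aligned}\tag{14}$$
*Moreover,*
$$12\big(\tau(\widetilde\Gamma)-\tau(\Gamma)\big)=L(1-3\sigma)+2L^2\sum_ia_i^2(1-a_i)^2\kappa_i-4L^3(a_1a_2a_3)^2\Delta .\tag{15}$$

*Proof.* By scaling, we may take $L=1$.

Let $z$ be a circulation on $\Gamma$ with leg currents $z_1,z_2,z_3$. Extend it to $\widetilde\Gamma$ by giving the side $p_j\to p_k$ the current $s_i=a_jz_k-a_kz_j$. These currents satisfy
$$s_j-s_k=z_i,\qquad\sum a_is_i=0,\qquad\sum a_is_i^2=\sum y_iz_i^2 .$$
Thus $H$ embeds isometrically as the orthogonal complement of the new triangle, and the old vectors are preserved. The vector of the $i$th side is
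$$w_i=\nu+a_jv_k-a_kv_j,$$
where $\nu\perp H$ and $|\nu|=1$. Hence
$$|w_i|^2=1+(1-a_i)^2\kappa_i+a_j^2\kappa_j+a_k^2\kappa_k.\tag{16}$$

The outward vectors at $p_i$ are $v_i$, $w_k$ and $-w_j$. Therefore $\kappa_1'=\frac12(|w_j|^2+|w_k|^2-|v_i|^2)$ and $\kappa_2'+\kappa_3'=|v_i|^2$, while $\Delta'$ is the Gram determinant of $v_i$ and $\nu+a_iv_j$. This proves (14).

For (15), subdivide $\Gamma$ at the points $p_i$ and fix a vertex $q\ne o$. Put $\rho_i=r(p_i,q)-r(o,q)$. By (3),
$$\sum_i\frac{\rho_i}{y_i}=1-\sum_iy_i|v_i|^2=1-\sum_ia_i(1-a_i)\kappa_i .$$
Since $\sum_i1/y_i=1/(a_1a_2a_3)$, Lagrange's identity gives
$$\sum_i\frac{\rho_i^2}{y_i}=\sum_i\frac{(\rho_j-\rho_k)^2}{a_i}+a_1a_2a_3\Big(\sum_i\frac{\rho_i}{y_i}\Big)^2 .$$
In (2), only the terms belonging to the legs and the sides differ between the two graphs. So the left side of (15) equals
$$\sum_ia_i^3|w_i|^4-\sum_ia_j^3a_k^3(\kappa_j+\kappa_k)^2-3a_1a_2a_3\Big(1-\sum_ia_i(1-a_i)\kappa_i\Big)^2 .$$

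Substitute (16) and expand in the $\kappa_i$. Write $a=a_1$, $b=1-a_1$ and $m=a_2a_3$, so that $a_2^3+a_3^3=b^3-3mb$.

* The constant term is $\sum a_i^3-3a_1a_2a_3=1-3\sigma$.
* The coefficient of $\kappa_1$ is $2a^3b^2+2a^2(b^3-3mb)+6a^2mb=2a^2b^2$.
* The coefficient of $\kappa_1^2$ is $a^3b^4+(a^4-a^3)(b^3-3mb)-3a^3mb^2=0$.
* The coefficient of $\kappa_1\kappa_2$ is $2a_1^2a_2^2$ times
$$a_1(1-a_1)^2+a_2(1-a_2)^2+a_3^3-a_1a_2-3a_3(1-a_1)(1-a_2)=-2a_3^2 .$$

The remaining coefficients follow by symmetry. This proves (15). ∎

### 6.2. The iteration

Fix
$$(a_1,a_2,a_3)=(\alpha,\beta,\beta)=\Big(\frac5{16},\frac{11}{32},\frac{11}{32}\Big),\qquad \xi=\frac38,\qquad\eta=\frac5{16}.$$
Then $\sigma=341/1024$ and $\xi+2\eta=1$.

Each graph in the construction has a set of *active* vertices. An active vertex carries a scale $L$ and a marked edge, which has index 1. Let $\Gamma_0$ be $K_4$ with unit lengths and one active vertex, of scale 1 and with any marked edge.

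To obtain $\Gamma_{n+1}$, replace every active vertex of $\Gamma_n$ by a triangle as above, using the scale of that vertex as $L$. The new vertices $p_1,p_2,p_3$ become active, with scales $\xi L,\eta L,\eta L$. At each of them, mark the edge that is not in the new triangle.

We check that the edges are always long enough. A replacement at scale $L$ removes less than $L/8$ from each incident edge. An edge created at scale $L$ therefore loses less than
$$2\cdot\frac L8\sum_{m\ge1}\Big(\frac38\Big)^m=\frac{3L}{20}<\alpha L$$
over all later generations. Similarly, an edge of $\Gamma_0$ loses less than $1/5$.

Replacing a vertex by a triangle preserves the properties of being simple, planar, cubic and 3-edge-connected. In every generation the active scales sum to 1, so
$$\ell(\Gamma_{n+1})-\ell(\Gamma_n)=1-\sigma=\frac{683}{1024}.\tag{17}$$

Define the following sums over the active vertices of $\Gamma_n$:
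$$X_n=\sum L^2\kappa_1,\qquad Y_n=\sum L^2(\kappa_2+\kappa_3),\qquad Z_n=\sum L^3\Delta .$$
By Lemma 7, a replacement at one vertex does not change the parameters at any other vertex. Summing (14), and using $1-2\beta=\alpha$, gives
$$\begin{aligned}
X_{n+1}&=\xi^2\big(1+\alpha^2X_n-\beta(1-\beta)Y_n\big)+\eta^2\big(2-2\alpha(1-\alpha)X_n-\alpha\beta Y_n\big),\\
Y_{n+1}&=\xi^2Y_n+\eta^2(2X_n+Y_n),\\
Z_{n+1}&=\xi^3(Y_n+\alpha^2Z_n)+\eta^3(2X_n+Y_n+2\beta^2Z_n).
\end{aligned}$$
With our parameters, this reads
$$\begin{aligned}
256\,X_{n+1}&=86-\tfrac{925}{128}X_n-\tfrac{5533}{512}Y_n,\\
256\,Y_{n+1}&=50X_n+61Y_n,\\
4096\,Z_{n+1}&=250X_n+341Y_n+\tfrac{25925}{512}Z_n .
\end{aligned}$$
This affine map is a contraction in the maximum norm. The sequence therefore converges to its fixed point,
$$X=\frac{858624}{2655719}=0.323311\ldots,\qquad Y=\frac{10}{39}X=0.082900\ldots,\qquad Z=0.026968\ldots .$$

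By (15), the quantity $12\big(\tau(\Gamma_{n+1})-\tau(\Gamma_n)\big)$ converges to
$$\frac1{1024}+2\Big(\frac{55}{256}\Big)^2X+2\Big(\frac{231}{1024}\Big)^2Y-4\Big(\frac{605}{16384}\Big)^2Z=0.039113\ldots .$$
Summing over the generations and using (17), we conclude that
$$\lim_{n\to\infty}\frac{\tau(\Gamma_n)}{\ell(\Gamma_n)}=\frac{0.039113\ldots}{12\cdot683/1024}=0.004886\ldots<\frac1{204}.$$
This proves Theorem 2. Together with Theorem 1, it also proves the Corollary. ∎
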